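\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\ini}{\operatorname{in}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Twinned order polytopes of arbitrary posets]
{Gr\"obner bases of twinned order polytopes of arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be arbitrary partially ordered sets on $\{1,\ldots,d\}$, where $d\geq 3$.
Hibi and Matsuda found a quadratic reverse lexicographic Gr\"obner basis of the toric ideal
of the twinned order polytope $\Delta(P,-Q)$ when $P$ and $Q$ have a common linear extension,
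and conjectured that the ideal is always generated by quadrics.
With no hypothesis on $P$ and $Q$, we give a Gr\"obner basis for the same orders, with
squarefree initial monomials of degree at most $\lfloor d/2\rfloor+1$, and we show that
the ideal is generated in degree at most $\lceil d/2\rceil$.
Both bounds are attained for every $d$. Hence the conjecture is true for $d\leq 4$ and false
for every $d\geq 5$. We also characterize the pairs whose reduced Gr\"obner basis is quadratic.
The toric ring is always normal, and it is Gorenstein exactly when a common linear
extension exists.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{HM}, Hibi and Matsuda introduced the twinned order polytope of two finite partially
ordered sets (posets) and computed a Gr\"obner basis of its toric ideal, assuming that the
posets have a common linear extension. Here that assumption is removed, and the
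largest degrees which can then occur are determined.

Let $P$ and $Q$ be posets on $[d]=\{1,\ldots,d\}$, with order relations $<_P$ and $<_Q$.
A {\em poset ideal} is a downward closed subset, possibly empty, and $\Jc(P)$ is the set of
poset ideals of $P$. A {\em linear extension} of $P$ is a permutation $\sigma_1\cdots\sigma_d$
of $[d]$ in which $i$ precedes $j$ whenever $i<_Pj$. For $S\subset[d]$ put
$\rho(S)=\sum_{i\in S}\eb_i$, where $\eb_1,\ldots,\eb_d$ is the standard basis of $\RR^d$.
The {\em order polytope} $\Oc(P)$ (\cite{Stanley}) is the convex hull of the points $\rho(I)$
with $I\in\Jc(P)$. The {\em twinned order polytope} $\Delta(P,-Q)$ is the convex hull of
\[
\Omega=\{\rho(I):I\in\Jc(P)\}\cup\{-\rho(J):J\in\Jc(Q)\}.
\]

Fix a field $K$. Let $K[{\bf x},{\bf y},z]$ be the polynomial ring in the variables $z$,
$x_I$ and $y_J$, where $I\in\Jc(P)$ and $J\in\Jc(Q)$ are nonempty, and put
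$x_\emptyset=y_\emptyset=z$. Define a homomorphism
$\pi$ to $K[t_1^{\pm1},\ldots,t_d^{\pm1},s]$ by $\pi(x_I)={\bf t}^{\rho(I)}s$ and
$\pi(y_J)={\bf t}^{-\rho(J)}s$. Its image is the {\em toric ring} $K[\Omega]$ and its kernel
is the {\em toric ideal} $I_\Omega$. As in \cite{HM}, the symbol $<$ stands for any reverse
lexicographic order in which $z$ is the smallest variable, $x_{I'}<x_I$ for
$I'\subsetneq I$, and $y_{J'}<y_J$ for $J'\subsetneq J$.

If $P$ and $Q$ have a common linear extension, then $I_\Omega$ has a quadratic Gr\"obner basis
with respect to $<$, and $\Delta(P,-Q)$ is a normal Gorenstein Fano polytope
(\cite[Theorem 2.1, Corollary 2.2]{HM}). Without the assumption a cubic can occur in the
reduced Gr\"obner basis (\cite[Example 3.1]{HM}), but \cite[Conjecture 3.2]{HM} predicts that
$I_\Omega$ is still generated by quadratic binomials. An analogue of the theorem in which one
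order polytope is replaced by a chain polytope is given in \cite{HMT}.
Chappell, Friedl and Sanyal \cite{CFS} found a quadratic Gr\"obner basis for the closely
related double order polytope, again assuming a common linear extension; see also \cite{HOT}.
For arbitrary $P$ and $Q$, the facets and edges of that polytope were described by
Benjes \cite{Benjes}.

In Section $1$ we attach a directed graph to a linear extension of $P$ and a linear extension
of $Q$, and a binomial to each of its cuts. In Section $2$ these binomials yield, for all $P$
and $Q$, a Gr\"obner basis with squarefree initial monomials of degree at most
$\max\{2,\lfloor d/2\rfloor+1\}$ (Theorem \ref{GB}) and a system of generators of degree at most
$\max\{2,\lceil d/2\rceil\}$ (Theorem \ref{generators}). Both results carry over to double order
polytopes (Corollary \ref{double}), and normality and the Gorenstein property are settled in
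Corollary \ref{Gorenstein}. Section $3$ gives a necessary and sufficient condition for a
quadratic Gr\"obner basis with respect to $<$ (Theorem \ref{quadratic}).
The examples of Section $4$ show that both degree bounds are attained for every $d\geq3$,
already by two chains. In particular, the conjecture of Hibi and Matsuda holds for a given $d$
if and only if $d\leq4$. Background on Gr\"obner bases of toric ideals can be found in
\cite{Sturmfels}.

\section{Linear extensions}
Let $\sigma$ be a linear extension of $P$ and $\tau$ one of $Q$. Put $V=\{0,1,\ldots,d\}$ and
$\sigma_0=\sigma_{d+1}=\tau_0=\tau_{d+1}=0$. Let $D=D(\sigma,\tau)$ be the directed multigraph
on $V$ which has, for $0\leq k\leq d$,
\begin{itemize}
\item an arc $\sigma_k\to\sigma_{k+1}$ with the label $x_{\{\sigma_1,\ldots,\sigma_k\}}$;
\item an arc $\tau_k\to\tau_{k+1}$ with the label $y_{\{\tau_1,\ldots,\tau_k\}}$.
\end{itemize}
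Thus $D$ is the union of two directed Hamilton cycles. The two arcs starting at $0$ have the
label $z$, and the other labels are pairwise distinct. For $\emptyset\neq U\subsetneq V$, write
$D[U]$ for the induced subgraph. Let $m_U^+$ be the product of the labels of the arcs leaving $U$
and $m_U^-$ that of the arcs entering $U$, and put
\[
b_U=m_U^+-m_U^-.
\]
Note that $b_{V\setminus U}=-b_U$. Binomials attached to cuts are familiar from the toppling
ideals of \cite{CRS} and the Lawrence ideals of graphs of \cite{BPS}.

\begin{Lemma}\label{cuts}
Let $\emptyset\neq U\subsetneq V$.
\begin{enumerate}
\item[{\rm (a)}] One has $b_U\in I_\Omega$. If $0\notin U$, then $\ini_<(b_U)=m_U^+$, and this
monomial is squarefree and not divisible by $z$.
\item[{\rm (b)}] If $D[U]$ is strongly connected, then $\deg b_U\leq\max\{2,|U|\}$.
\item[{\rm (c)}] If $D[U]$ is connected as an undirected graph, then $\deg b_U\leq|U|+1$.
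\end{enumerate}
\end{Lemma}

\begin{proof}
For (a) we may assume that $0\notin U$. Split $U$ into maximal runs of consecutive letters of
$\sigma$. A run $C$ contributes a variable $x_I$ to $m_U^+$ and the smaller variable
$x_{I\setminus C}$ to $m_U^-$, where $C\subset I$. The same holds for $\tau$. Hence
$m_U^+>m_U^-$ and $\pi(m_U^+)/\pi(m_U^-)={\bf t}^{\rho(U)}{\bf t}^{-\rho(U)}=1$.
No arc leaving $U$ starts at $0$, which gives the last assertion.

Two arcs start at each vertex. Thus $\deg b_U=2|U|-e$, where $e$ is the number of arcs of $D[U]$.
In (c) one has $e\geq|U|-1$, and in (b) one has $e\geq|U|$ unless $|U|=1$.
\end{proof}

We regard vectors as functions on $[d]$. By a {\em pair} we mean $(f,g)$ with
$f,g\in\ZZ_{\geq0}^d$ such that $f(i)\geq f(j)$ for $i<_Pj$ and $g(i)\geq g(j)$ for $i<_Qj$.
The sets $\{f\geq k\}=\{i:f(i)\geq k\}$ and $\{g\geq k\}$ are then poset ideals of $P$ and $Q$,
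respectively. For $n\geq\max f+\max g$ put
\[
M_n(f,g)=z^{\,n-\max f-\max g}\prod_{k=1}^{\max f}x_{\{f\geq k\}}
\prod_{k=1}^{\max g}y_{\{g\geq k\}}.
\]
Then $\pi(M_n(f,g))={\bf t}^{f-g}s^n$. The monomials $M_n(f,g)$ are exactly those in which the
indices of the variables $x_I$ form a chain under inclusion and so do those of the $y_J$.

Let $\Gamma(f,g)$ be the directed graph on $[d]$ with a {\em $P$-arc} $i\to j$ whenever $i<_Pj$
and $f(i)=f(j)$, and a {\em $Q$-arc} $i\to j$ whenever $i<_Qj$ and $g(i)=g(j)$. A vertex $i$ is
{\em null} if $f(i)g(i)=0$. A nonempty set $S\subset[d]$ is {\em removable} if
$(f-\rho(S),g-\rho(S))$ is a pair. Equivalently, $S$ contains no null vertex and no arc of
$\Gamma(f,g)$ leaves $S$. A minimal removable set is called a {\em block}. A block induces a
strongly connected subgraph, since the vertices reachable from any one of its elements form a
removable set. A pair with no removable set is {\em reduced}. For $(0,1)$-vectors, a
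condition of this kind appears in the description of edges in \cite{Benjes}.

\begin{Lemma}\label{least}
Let $(f,g)$ and $(f',g')$ be pairs with $f-g=f'-g'$, and put $h=f-f'=g-g'$.
\begin{enumerate}
\item[{\rm (a)}] One has $h(i)\leq h(j)$ for each arc $i\to j$ of $\Gamma(f,g)$, and $h(i)\leq0$
for each null vertex $i$ of $\Gamma(f,g)$.
\item[{\rm (b)}] If $(f,g)$ is reduced, then $h\leq0$. In particular, a reduced pair is
determined by $f-g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along a $P$-arc, $f(i)=f(j)$ and $f'(i)\geq f'(j)$, and similarly along a $Q$-arc. Moreover
$h\leq f$ and $h\leq g$. This proves (a). By (a), the set $\{h\geq1\}$ is empty or removable,
which proves (b).
\end{proof}

\begin{Lemma}\label{link}
Let $S$ be a block of $(f,g)$. Then there are linear extensions $\sigma$ of $P$ and $\tau$ of $Q$
such that, in $D=D(\sigma,\tau)$, the subgraph $D[S]$ is strongly connected and $m_S^+$ divides
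$M_n(f,g)$.
\end{Lemma}

\begin{proof}
The function $2f-\rho(S)=f+(f-\rho(S))$ is order-reversing on $P$. Hence it is weakly decreasing
along some linear extension $\sigma$. Halving and rounding up shows that $f$ is also weakly
decreasing along $\sigma$. Choose $\tau$ in the same way for $2g-\rho(S)$.

Let $i\to j$ be an arc of $\sigma$ which leaves $S$. Then $f(i)\geq1$, and either $j=0$ or
$2f(j)\leq2f(i)-1$. In both cases its label is $x_{\{f\geq f(i)\}}$, which divides $M_n(f,g)$.
The same holds for $\tau$. Since $m_S^+$ is squarefree, it divides $M_n(f,g)$.

Let $i\to j$ be a $P$-arc of $\Gamma(f,g)$ with $i,j\in S$. Then $i$ precedes $j$ in $\sigma$, and
$2f-\rho(S)$ takes one odd value on all letters from $i$ to $j$. These letters therefore form a
directed path in $D[S]$. The same applies to $Q$-arcs. Since $S$ is strongly connected in
$\Gamma(f,g)$, so is $D[S]$.
\end{proof}

\section{Squarefree Gr\"obner bases}
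Let $\Gc$ consist of the binomials
\begin{enumerate}
\item[(i)] $x_Ix_{I'}-x_{I\cap I'}x_{I\cup I'}$, where $I,I'\in\Jc(P)$ are incomparable;
\item[(ii)] $y_Jy_{J'}-y_{J\cap J'}y_{J\cup J'}$, where $J,J'\in\Jc(Q)$ are incomparable;
\item[(iii)] $b_U$, where $D$ is any of the graphs $D(\sigma,\tau)$, and
$\emptyset\neq U\subset[d]$ is such that $D[U]$ is strongly connected and $D[V\setminus U]$ is
connected as an undirected graph.
\end{enumerate}
The binomials (i) and (ii) are the relations of Hibi \cite{Hibi}.

Consider the directed graph on $[d]$ with an arc $i\to j$ whenever $i<_Pj$ or $i<_Qj$, and let
$c(P,Q)$ be the largest size of a strongly connected component. Thus $c(P,Q)=1$ if and only if
$P$ and $Q$ have a common linear extension.

\begin{Theorem}\label{GB}
Let $P$ and $Q$ be arbitrary posets on $[d]$. Then $\Gc$ is a Gr\"obner basis of $I_\Omega$ for
the order $<$. The ideal $\ini_<(I_\Omega)$ is squarefree, and the monomials outside it are
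the $M_n(f,g)$ with $(f,g)$ reduced. Each element of the reduced Gr\"obner basis has degree
at most
\[
\max\bigl\{2,\ \min\{c(P,Q),\ \lfloor d/2\rfloor+1\}\bigr\}.
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{cuts}, $\Gc\subset I_\Omega$, and the initial monomials of (i), (ii) and (iii) are
the squarefree monomials $x_Ix_{I'}$, $y_Jy_{J'}$ and $m_U^+$. Let $L$ be the ideal which they
generate.

We first show that $m_S^+\in L$ for every $D$ and every nonempty $S\subset[d]$.
Write $E(U)$ for the set of arcs leaving $U$. Among the nonempty $U\subset[d]$ with
$E(U)\subset E(S)$, choose one with $|E(U)|$ smallest and, subject to this, with $|U|$ smallest.
The graph $D[U]$ has a strongly connected component $U'$ which no arc of $D[U]$ leaves. Then
$E(U')\subset E(U)$, whence $U'=U$. Suppose that $D[V\setminus U]$ has a connected component $C$
with $0\notin C$. Then $E(U\cup C)$ is obtained from $E(U)$ by deleting the arcs which enter $C$.
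Such arcs exist because $D$ is strongly connected, and this contradicts the choice of $U$.
Thus $b_U$ is of type (iii), and $m_U^+$ divides $m_S^+$.

Now a monomial outside $L$ is of the form $M_n(f,g)$ by (i) and (ii), and $(f,g)$ is reduced by
Lemma \ref{link} and the preceding paragraph. By Lemma \ref{least}(b), distinct monomials outside
$L$ have distinct images under $\pi$. They are therefore linearly independent modulo $I_\Omega$,
and so $L=\ini_<(I_\Omega)$. Conversely, let $(f,g)$ be reduced. The normal form of $M_n(f,g)$ is
a monomial outside $L$ with the same image, so it equals $M_n(f,g)$ by Lemma \ref{least}(b).

It remains to bound the degrees. Let $b_U$ be of type (iii) with $\deg b_U>2$. Lemma \ref{cuts}(b)
for $U$ and Lemma \ref{cuts}(c) for $V\setminus U$ give
\[
2\deg b_U\leq|U|+(|V\setminus U|+1)=d+2.
\]
Finally, if a minimal generator of $L$ has degree greater than $2$, then it is of the form
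$M_n(f,g)$, where $(f,g)$ has a block $S$. By Lemma \ref{link} it equals $m_S^+$ for some $D$ with
$D[S]$ strongly connected. Its degree is thus at most $|S|$. Since $S$ is strongly connected in
$\Gamma(f,g)$, one has $|S|\leq c(P,Q)$.
\end{proof}

If $c(P,Q)=1$, then every block is a singleton $\{i\}$. Since $b_{\{i\}}$ has the form
$x_Iy_J-x_{I\setminus\{i\}}y_{J\setminus\{i\}}$, one recovers \cite[Theorem 2.1]{HM}. The reduced
Gr\"obner basis remains quadratic when $c(P,Q)=2$, and also whenever $d\leq3$.

To generate the ideal, we may use the smaller side of each cut, whether or not it contains $0$.

\begin{Theorem}\label{generators}
Let $P$ and $Q$ be arbitrary posets on $[d]$. Then $I_\Omega$ is generated by {\rm (i)}, {\rm (ii)}
and the binomials $b_U$, where $D$ is any of the graphs $D(\sigma,\tau)$ and $U\subset V$ is such
that $D[U]$ is strongly connected and $1\leq|U|\leq\lceil d/2\rceil$. In particular, $I_\Omega$ is
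generated in degree at most $\max\{2,\lceil d/2\rceil\}$.
\end{Theorem}

\begin{proof}
By Theorem \ref{GB} it is enough to express every $b_U$ by the listed binomials. Since
$b_U=-b_{V\setminus U}$, we may assume that $|U|\leq\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$.
We use induction on $|U|$. If $D[U]$ is not strongly connected, then $U$ is a disjoint union of
nonempty sets $U_1$ and $U_2$ with no arc from $U_2$ to $U_1$. Let $u$, $p$ and $q$ be the products
of the labels of the arcs from $U_1$ to $U_2$, from $U_1$ to $V\setminus U$, and from
$V\setminus U$ to $U_2$, respectively. Then
\[
m_{U_1}^+=up,\qquad m_{U_2}^-=uq,\qquad m_U^+=p\,m_{U_2}^+,\qquad m_U^-=q\,m_{U_1}^-.
\]
Hence $b_U=q\,b_{U_1}+p\,b_{U_2}$, and the induction hypothesis applies. The degree bound follows
from Lemma \ref{cuts}(b).
\end{proof}

Let $A\subset K[t_1^{\pm1},\ldots,t_d^{\pm1},s_1,s_2]$ be the algebra generated by the monomials
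${\bf t}^{\rho(I)}s_1$ with $I\in\Jc(P)$ and ${\bf t}^{-\rho(J)}s_2$ with $J\in\Jc(Q)$. Up to
reversing both orders, this is the toric ring of the double order polytope, called the
{\em double Hibi ring} in \cite{CFS}. We present $A$ by the variables $x_I$ and $y_J$, now with
$x_\emptyset\neq y_\emptyset$, and write $I_A$ for its toric ideal. Extend $<$ by making
$x_\emptyset$ and $y_\emptyset$ the two smallest variables. The device of identifying these two
variables is used for related polytopes in \cite{HOT}.

\begin{Corollary}\label{double}
One has $A/(s_1-s_2)A\cong K[\Omega]$, and $I_A$ and $I_\Omega$ have the same graded Betti numbers.
The binomials {\rm (i) -- (iii)}, read with $x_\emptyset\neq y_\emptyset$, form a Gr\"obner basis
of $I_A$ with the same initial monomials as before.
\end{Corollary}

\begin{proof}
These binomials are homogeneous in ${\bf x}$ and in ${\bf y}$ separately, so they lie in $I_A$.
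Their initial monomials are found as before. The substitution $x_\emptyset,y_\emptyset\mapsto z$
maps $I_A$ into $I_\Omega$, and the image contains $\Gc$. This gives the isomorphism. As $A$ is a
domain, $s_1-s_2$ is a nonzerodivisor of degree one. Hence the Betti numbers agree, and the Hilbert
series of $A$ is that of $K[\Omega]$ divided by $1-\lambda$. By Theorem \ref{GB}, the quotient by
the initial monomials has this same Hilbert series, since they involve neither $x_\emptyset$ nor
$y_\emptyset$.
\end{proof}

\begin{Corollary}\label{Gorenstein}
For arbitrary $P$ and $Q$, the polytope $\Delta(P,-Q)$ is normal and has a regular unimodular
triangulation. The ring $K[\Omega]$ is Gorenstein if and only if $P$ and $Q$ have a common linear
extension.
\end{Corollary}

\begin{proof}
Normality follows by a standard rounding argument. Let $w=f-g\in\ZZ^d$ with $f\in\alpha\Oc(P)$
and $g\in\beta\Oc(Q)$, where $\alpha,\beta\geq0$ are real. Then
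$(\lfloor f\rfloor,\lfloor g\rfloor)$ is a pair with difference $w$ and with maxima at most
$\alpha$ and $\beta$. Hence each lattice point of $n\Delta(P,-Q)$ is a sum of $n$ points of
$\Omega$. For the same reason, $A$ is the semigroup ring of all lattice points of the cone
\[
C=\{(w,\alpha,\beta)\in\RR^{d+2}:\alpha,\beta\geq0,\ w\in\alpha\Oc(P)-\beta\Oc(Q)\}.
\]
Since $\Omega$ contains the origin and spans $\ZZ^d$, the squarefree initial ideal gives a regular
unimodular triangulation (\cite[Chapter 8]{Sturmfels}).

If there is a common linear extension, then $K[\Omega]$ is Gorenstein by
\cite[Corollary 2.2]{HM}. Conversely, if $K[\Omega]$ is Gorenstein, then so is $A$ by Corollary
\ref{double}. A normal affine semigroup ring is Gorenstein only if its cone has an interior lattice
point at lattice distance one from every facet (\cite[Chapter 6]{BG}). Since $\alpha=0$ and
$\beta=0$ define facets of $C$, this point is $(w,1,1)$, where $w$ is an interior lattice point of
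$\Oc(P)-\Oc(Q)\subset[-1,1]^d$. Thus $w={\bf 0}$. As $\Oc(P)-\Oc(Q)\subset2\Delta(P,-Q)$, the origin
is an interior point of $\Delta(P,-Q)$. By \cite[Lemma 1.1]{HM}, this is equivalent to the existence
of a common linear extension.
\end{proof}

\section{Quadratic Gr\"obner bases}
We now determine when the reduced Gr\"obner basis is quadratic. Although its degree can be large,
only three poset ideals need to be examined at a time. A {\em common filter} of $I\in\Jc(P)$ and
$J\in\Jc(Q)$ is a nonempty set $R\subset I\cap J$ with $I\setminus R\in\Jc(P)$ and
$J\setminus R\in\Jc(Q)$, that is, a removable set of $(\rho(I),\rho(J))$. By Theorem \ref{GB},
one exists if and only if $x_Iy_J\in\ini_<(I_\Omega)$.

\begin{Theorem}\label{quadratic}
For posets $P$ and $Q$ on $[d]$, the three conditions below are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $I_\Omega$ has a quadratic Gr\"obner basis with respect to $<$.
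\item[{\rm (b)}] $\ini_<(I_\Omega)$ has no minimal generator of degree $3$.
\item[{\rm (c)}] Let $I'\subset I$ belong to $\Jc(P)$ and let $J\in\Jc(Q)$. If some nonempty
$S\subset I\cap J$ satisfies
\[
I'\setminus S\in\Jc(P),\qquad I'\cup(I\setminus S)\in\Jc(P),\qquad J\setminus S\in\Jc(Q),
\]
then $J$ has a common filter with $I$ or with $I'$. The same holds with $P$ and $Q$ interchanged.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (a) implies (b). The displayed condition says that $S$ is removable for
$(\rho(I)+\rho(I'),\rho(J))$. In that case $x_{I'}x_Iy_J\in\ini_<(I_\Omega)$, while
$x_{I'}x_I\notin\ini_<(I_\Omega)$. Hence (b) implies (c).

Assume (c). We shall use the following consequence of it.

\smallskip\noindent
$(*)$ {\em Let $(\varphi,\psi)$ be a pair with $\varphi\leq2$ and $\psi\leq1$. Let $S\neq\emptyset$
be contained in a removable set and induce a strongly connected subgraph of $\Gamma(\varphi,\psi)$.
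Then there are a pair $(\varphi',\psi')=(\varphi-h,\psi-h)$ with $h\geq0$ and $h|_S=0$, and
$k\in\{1,2\}$, such that $\{\varphi'\geq k\}$ and $\{\psi'\geq1\}$ have a common filter
$R\supset S$.}

\smallskip
To prove $(*)$, start with $h=0$. As long as $h|_S=0$, the pair $(\varphi',\psi')$ is not reduced.
Indeed, by Lemma \ref{least}(b) the reduced pair with this difference is strictly smaller than
$(\varphi,\psi)$ on $S$. By (c), there is therefore a common filter $R$ of $\{\varphi'\geq k\}$ and
$\{\psi'\geq1\}$ for some $k\in\{1,2\}$. Any such $R$ is removable for $(\varphi',\psi')$. If
$R\cap S=\emptyset$, replace $h$ by $h+\rho(R)$ and repeat. After finitely many steps $R$ meets $S$.
By Lemma \ref{least}(a), $h+\rho(R)$ is constant on $S$, so $R\supset S$. This proves $(*)$.

Now let $(f,g)$ be any pair with a block $S$, and put
\[
I_0=\{f\geq\min f(S)\},\qquad J_0=\{g\geq\min g(S)\}.
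\]
Since $x_{I_0}y_{J_0}$ divides $M_n(f,g)$, condition (a) will follow from Theorem \ref{GB} once we
show that $I_0$ and $J_0$ have a common filter.

Call a subset of $[d]$ {\em convex} if, with any two elements, it contains all elements lying between
them in $P$ or in $Q$. Let $W$ be the smallest convex set containing $S$. Common filters are convex,
so each common filter containing $S$ contains $W$. Write $\langle X\rangle_P$ and
$\langle X\rangle_Q$ for the poset ideals generated by $X$. For $v\in[d]\setminus S$ put
\[
W_v=\{w\in W: w<_Pv\ \text{ or }\ f(w)>f(v)\}.
\]
Then $W\cap\langle W_v\rangle_P=W_v$ and $v\notin\langle W_v\rangle_P$. Since no arc of
$\Gamma(f,g)$ leaves $S$,
\begin{equation}\label{level}
S\cap W_v=\{i\in S:f(i)>f(v)\}.
\end{equation}
In each of the two steps below we take $(\varphi,\psi)=(\rho(I)+\rho(I'),\rho(J))$ with
$I'\subset I$, $S\subset I\cap J$ and $W\cap I'=W_v$ for some $v\notin S$. By (\ref{level}), every
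arc of $\Gamma(f,g)$ inside $S$ is then an arc of $\Gamma(\varphi,\psi)$, so $S$ remains strongly
connected.

\smallskip\noindent
{\em Step 1: $W\subset I_0\cap J_0$.}
Suppose that $v\in W\setminus S$ is maximal in $W$ with respect to $<_Q$. Take
\[
I=\langle W\rangle_P,\qquad I'=\langle W_v\rangle_P,\qquad J=\langle W\rangle_Q\setminus\{v\}.
\]
By convexity, an arc of $\Gamma(\varphi,\psi)$ starting in $W\setminus\{v\}$ ends in $W$. It cannot
end at $v$, because $v\notin J$, $v\notin I'$, and all $w\in W$ with $w<_Pv$ lie in $I'$. Hence
$W\setminus\{v\}$ is removable. Now $(*)$ gives a common filter $R$ with $W\subset R\subset J$,
which contradicts $v\notin J$. Thus all $<_Q$-maximal elements of $W$ lie in $S$, and so
$W\subset J_0$. By symmetry $W\subset I_0$.

\smallskip\noindent
{\em Step 2: $I_0$ and $J_0$ have a common filter.}
Suppose not. Then $\Gamma(\rho(I_0),\rho(J_0))$ has a directed path from $W$ to a null vertex. Let
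$v_0\to v_1\to\cdots\to v_r$ be a shortest one. By Step 1, $r\geq1$. Moreover $v_1\notin W$, and
$v_r$ is the only vertex of the path outside $I_0\cap J_0$. By symmetry we may assume that the first
arc is a $P$-arc, so that $v_0<_Pv_1\in I_0$. Put
\[
X=\{v_2,\ldots,v_r\}\cap I_0,\qquad Y=\{v_1,\ldots,v_r\}\cap J_0.
\]
We claim that
\begin{equation}\label{short}
W\cap\langle X\rangle_P=\emptyset,\qquad W\cap\langle Y\rangle_Q=\emptyset.
\end{equation}
There is no arc from $W$ to any $v_i$ with $i\geq2$. So the only case to exclude is that
$w<_Qv_1\in J_0$ for some $w\in W$. In that case $r\geq2$. By transitivity, the arc $v_1\to v_2$
gives an arc $v_0\to v_2$ or an arc $w\to v_2$, a contradiction. This proves (\ref{short}). Take
\[
I=\langle W\cup X\cup\{v_1\}\rangle_P,\qquad I'=\langle W_{v_1}\cup X\rangle_P,\qquad
J=\langle W\cup Y\rangle_Q.
\]
Then $I\subset I_0$ and $J\subset J_0$, and $W\cap I'=W_{v_1}$ by (\ref{short}).

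The set $W$ is removable for $(\varphi,\psi)$. Indeed, no $Q$-arc leaves it, by convexity and
(\ref{short}). Let $w<_Pj$ with $w\in W$ and $j\in I\setminus W$. For the same reasons
$j\notin\langle W\cup X\rangle_P$. Hence $j\notin I'$ and $j\leq_Pv_1$. The latter gives $w\in I'$,
so $w\to j$ is not a $P$-arc.

Furthermore, $v_1\to\cdots\to v_r$ is a path in $\Gamma(\varphi,\psi)$ ending at a null vertex.
Indeed, each of its $Q$-arcs has both ends in $Y\subset J$. None of its $P$-arcs starts at $v_1$,
by (\ref{short}), so each has both ends in $X\subset I'$. Lemma \ref{least}(a) now shows that
\begin{equation}\label{frozen}
h(v_1)\leq0\quad\text{whenever $(\varphi-h,\psi-h)$ is a pair.}
\end{equation}

Let $h$, $k$ and $R$ be given by $(*)$. Since $f(v_1)\geq\min f(S)$, equation (\ref{level}) shows
that $S\not\subset I'$. Hence $k=1$. By (\ref{frozen}), $h(v_1)=0$, so $v_1\in\{\varphi'\geq1\}$.
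As $v_0\in W\subset R$ and $v_0<_Pv_1$, it follows that $v_1\in R$. But then $h+\rho(R)$ violates
(\ref{frozen}). This contradiction completes the proof.
\end{proof}

\section{Examples}
The bounds of Section $2$ are attained by chains. When $P$ and $Q$ are chains, there is only one
graph $D$, and every monomial is of the form $M_n(f,g)$.

\begin{Lemma}\label{chains}
Let $P$ and $Q$ be chains, and let $\emptyset\neq U\subset[d]$ be such that $D[U]$ is strongly
connected.
\begin{enumerate}
\item[{\rm (a)}] If each vertex of $D[V\setminus U]$ has a directed path to $0$ in that graph, then
$m_U^+$ is a minimal generator of $\ini_<(I_\Omega)$.
\item[{\rm (b)}] If $D[V\setminus U]$ is strongly connected, then $I_\Omega$ has a minimal generator
of degree $\deg b_U$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Theorem \ref{GB}, the initial ideal is generated by the $m_S^+$ with
$\emptyset\neq S\subset[d]$. If $m_S^+$ divides $m_U^+$, then each arc leaving $S$ leaves $U$. So no
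arc of $D[V\setminus U]$ leaves $S$, which gives $S\subset U$. Likewise no arc of $D[U]$ leaves $S$,
which gives $S=U$.

(b) Write $m=m_U^+=M_n(f,g)$, and let $m'=M_n(f-h,g-h)$ be any monomial with $\pi(m')=\pi(m)$.
We show that $m'$ is equal to $m$ or relatively prime to it. Put $h(0)=0$. For an arc $i\to j$ of $D$
with $i\neq0$, the exponent of its label in $m'$ is $h(j)-h(i)+1$ if the arc leaves $U$, and
$h(j)-h(i)$ otherwise. The exponent of $z$ in $m'$ is $h(\sigma_1)+h(\tau_1)$. All these numbers are
nonnegative. Hence $h$ is constant on $U$, and $h\leq0$ on $V\setminus U$.

If $h\geq1$ on $U$, then no variable of $m$ occurs in $m'$. Otherwise $h\leq0$ everywhere, and so
$h(\sigma_1)=h(\tau_1)=0$. Then $h$ is weakly increasing along every arc which does not leave $U$.
Each vertex can be reached from $0$ by such arcs. Thus $h=0$ and $m'=m$.

Consequently $m$ occurs in no monomial multiple of a nonzero binomial of $I_\Omega$ of degree less
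than $n$. Hence $b_U$ is not in the ideal generated by those binomials.
\end{proof}

\begin{Example}\label{counter}
Let $d\geq3$ and $n=\lceil d/2\rceil$. Let $P$ be the chain $1<2<\cdots<d$. Let $Q$ be the chain
which, from bottom to top, reads
\[
n+1,\ n,\ 1,\quad n+2,\ 2,\quad n+3,\ 3,\quad\ldots,\quad 2n-1,\ n-1,
\]
followed by $2n$ if $d$ is even. (For $n=2$ the displayed list is $3,2,1$.) Take $U=[n]$. Then $D[U]$
contains the cycle $1\to2\to\cdots\to n\to1$, and $D[V\setminus U]$ contains the cycle
$0\to n+1\to\cdots\to d\to0$. The set $U$ forms one run in $P$ and $n-1$ runs in $Q$, so
$\deg b_U=n$. By Lemma \ref{chains}(b), $I_\Omega$ has a minimal generator of degree
$\lceil d/2\rceil$.

Thus Theorem \ref{generators} is sharp, and \cite[Conjecture 3.2]{HM}, which holds for $d\leq4$ by
that theorem, fails for every $d\geq5$. For $d=5$, the chain $Q$ is $4<3<1<5<2$, and the generator is
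\[
x_{\{1,2,3\}}\,y_{\{1,3,4\}}\,y_{\{1,2,3,4,5\}}-z\,y_{\{4\}}\,y_{\{1,3,4,5\}}.
\]
For odd $d$ one has $\lceil d/2\rceil=\lfloor d/2\rfloor+1$. So the bound $\lfloor d/2\rfloor+1$ of
Theorem \ref{GB} is attained, and no other monomial order can lower it.
\end{Example}

\begin{Example}\label{even}
Let $d\geq4$ be even. Let $P$ be the chain $1<2<\cdots<d$ and $Q$ the chain
$2<4<\cdots<d<1<3<\cdots<d-1$. Take $U=\{1,2,4,\ldots,d\}$. Then $D[U]$ contains the cycle
$1\to2\to4\to\cdots\to d\to1$, and $D[V\setminus U]$ contains the path
$3\to5\to\cdots\to d-1\to0$. The set $U$ forms $d/2$ runs in $P$ and one run in $Q$. By Lemma
\ref{chains}(a), the reduced Gr\"obner basis with respect to $<$ has an element of degree $d/2+1$.
Hence the bound of Theorem \ref{GB} is attained for even $d$ as well.
\end{Example}

\begin{Example}\label{four}
For $d=4$, the ideal of Example \ref{even} is generated by quadrics, but it has no quadratic Gr\"obner
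basis for any monomial order. To see this, identify $V$ with $\ZZ/5\ZZ$. The arcs of $D$ are
$i\to i+1$ and $i\to i+2$. Call their labels $x_i$ and $y_i$, so that $x_0=y_0=z$. One has
$\deg b_U=2$ only when $|U|$ is $1$ or $4$. Hence the quadrics in $I_\Omega$ are spanned by the five
binomials
\[
b_{\{i\}}=x_iy_i-x_{i-1}y_{i-2},
\]
whose ten monomials are distinct. Fix any monomial order. The product of the five monomials $x_iy_i$
equals the product of the other five. So there are binomials led by their first monomial and
binomials led by their second. Going around $\ZZ/5\ZZ$ in steps of $2$, we find $i$ such that
$b_{\{i\}}$ is led by $x_iy_i$ and $b_{\{i+2\}}$ is not led by $x_{i+2}y_{i+2}$. Consider
\[
b_{\{i,i+2\}}=x_ix_{i+2}y_{i+2}-x_{i+1}x_{i-1}y_{i-2}.
\]
The quadratic divisors of its monomials are $x_{i+2}y_{i+2}$ and $x_{i-1}y_{i-2}$, which are not
initial monomials, and monomials of the form $x_jx_{j+2}$ or $x_jy_{j+2}$, which are not among the
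ten. Hence the initial ideal has a cubic minimal generator.
\end{Example}

\begin{Example}
The sufficient condition $c(P,Q)\leq2$ cannot be relaxed to $c(P,Q)\leq3$, even for quadratic
generation. Let $P$ be the poset on $[5]$ with the cover relations $1<4$, $4<2$, $1<5$ and $3<5$, and
let $Q$ be the chain $1<2<3<4<5$. Then $c(P,Q)=3$, and $I_\Omega$ contains
\[
x_{\{3\}}\,x_{[5]}\,y_{[4]}-z\,x_{\{1,3,5\}}\,y_{\{1\}}.
\]
The quadratic divisors of the first monomial correspond to the vectors $(1,1,2,1,1)$,
$(-1,-1,0,-1,0)$ and $\eb_5$. Each is a sum of two points of $\Omega$ in only one way.
The first must be $\rho(I)+\rho(I')$, and the poset ideal not containing $1$ must be $\{3\}$.
The other two must be of the form $\rho(I)-\rho(J)$. For the second, $4\in J$ and $1\notin I$
force $I=\{3\}$. For the third, $I=J\cup\{5\}$ successively contains $1$, $3$, $2$ and $4$.
Thus the cubic is not generated by quadrics.
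\end{Example}

By Examples \ref{counter} and \ref{four}, the bound $\lfloor d/2\rfloor+1$ is optimal among all
monomial orders when $d\geq3$ is odd and when $d=4$. For even $d\geq6$ it is optimal for the orders
$<$, and other orders could lower it by at most one. We do not know whether they do.

\begin{Question}
Let $d\geq6$ be even. Does $I_\Omega$ always have a Gr\"obner basis of degree at most $d/2$ for some
monomial order depending on $P$ and $Q$?
\end{Question}

\end{document}
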